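\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of a theorem of Jeanjean and Squassina]
{Quasi-linear minimization under constraint: a short proof of a theorem of Jeanjean and Squassina}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constrained minimization, quasi-linear systems, polarization, added mass}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jeanjean and Squassina on symmetric minimizers of constrained quasi-linear functionals. It uses neither Schwarz rearrangement nor approximation by compactly supported functions, and it dispenses with two of the original hypotheses. A separate example shows that the one-dimensional statement does not extend to all dimensions.
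\end{abstract}
\maketitle

\section{Introduction}

This note concerns the minimization of
$$
J(u)=E(u)-\int_{\R^N}F(|x|,u)\,dx,\qquad u=(u_1,\dots,u_m)\in W^{1,p}(\R^N,\R^m),
$$
under the constraint $G(u)=1$, where $N,m\geq1$, $p>1$ and
$$
E(u)=\sum_{k=1}^m\int_{\R^N}j_k(u_k,|\nabla u_k|)\,dx,\qquad
G(u)=\sum_{k=1}^m\int_{\R^N}G_k(u_k)\,dx.
$$
The obstacle is that a minimizing sequence may lose mass at infinity. Stuart~\cite{St} studied the semi-linear case, and Hajaiej and Squassina~\cite{HS} treated the quasi-linear one under scaling conditions which tie $j_k$ to $F$. Jeanjean and Squassina~\cite[Theorem 2.2]{JS} removed those conditions by adding the missing mass to the weak limit. Theirs is the theorem we prove here. We know of no other proof in this generality.

The argument of~\cite{JS} starts from two rearrangement theorems, the generalized P\'olya--Szeg\H{o} inequality of~\cite{HS} and the extended Hardy--Littlewood inequality of~\cite{BH}. Both rest on the convergence of iterated polarizations. A computation with Gaussian-type functions then shows that the infimum is negative. Finally, mass is added in one of two ways. One approximates the limit by compactly supported functions and places a bump far away; this needs a global upper bound on $j_k$. The other, for $N=1$, inserts a plateau in one component; this needs $F$ to be strictly monotone.

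We minimize instead over the nonnegative functions with $G(u)\leq1$, and make three simplifications.
\begin{enumerate}
\item The compactness lemma needed for existence also gives symmetry: in a sublevel set of $J$, a function of least moment is radially nonincreasing. Both rearrangement theorems drop out.
\item We compare a minimizer with its \emph{maximum} with a bump. Supports may overlap and masses need not match, so nothing has to be approximated. The resulting inequality~\eqref{key} replaces both the negativity computation and the density argument.
\item For $N=1$ we insert the plateau in \emph{all} components. Cooperativity already makes $F-\lim_{r\to\infty}F$ monotone in $u$, and this is enough.
\end{enumerate}
Beyond basic facts on integration and Sobolev spaces, the proof uses only the Gagliardo--Nirenberg inequality and the lower semicontinuity of convex integrals. Both are also used in~\cite{JS}.

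Several ideas are borrowed. Adding mass by a distant bump or by a plateau is the idea of~\cite{JS}, and spread-out test functions go back to~\cite{St}. Relaxing the constraint to an inequality is classical~\cite{LS}; see~\cite{BM,Sc} for its use with normalized solutions. Lemma~\ref{compact} is a variant of Strauss' compactness lemma~\cite{Str,BL}. Detecting symmetry by polarizing an extremal of an auxiliary functional is a device of Baernstein and Taylor~\cite{BT}, developed in~\cite{BS}. Polarization is combined with lower semicontinuity in~\cite{HS}. The two-point inequality~\eqref{twopoint} is due to Lorentz~\cite{Lo}; see also~\cite{BH}.

Section~\ref{statements} contains the statements and Section~\ref{proofs} the proofs. The whole proof of the theorem is in Subsection~\ref{mainproof}.

\medskip
\begin{center}\textbf{Notations.}\end{center}
\begin{enumerate}
\item On $\R^N$ we use the Euclidean norm. On $\R^m$ we put $|s|^p=\sum_k|s_k|^p$.
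\item $\R^m_+=[0,\infty)^m$. Inequalities between vectors, the maximum $a\vee b$, the minimum $a\wedge b$ and the positive part $a^+$ are taken componentwise.
\item A function is \emph{symmetric} if each component agrees a.e.\ with a nonnegative, nonincreasing function of $|x|$.
\item Integrals without a domain are over $\R^N$. The positive constants $c,C$ may change from line to line.
\end{enumerate}

\section{Statements of the main results}\label{statements}

\subsection{The existence theorem}
The problem is to attain
\begin{equation}\label{problem}
T=\inf_{\CC}J,\qquad
\CC=\{u\in W^{1,p}(\R^N,\R^m):\ E(u)<\infty,\ G(u)=1\}.
\end{equation}
Put $q=p+p^2/N$. The following assumptions come from~\cite{JS}. We label the distinguished component by $1$, and use a single number $\delta>0$ for all smallness thresholds.

\smallskip\noindent
$\bullet$ {\bf Assumptions on $j_k$.}
Each $j_k:\R\times[0,\infty)\to[0,\infty)$ is continuous, is convex and nondecreasing in its second variable, and satisfies $j_k(|s|,t)\leq j_k(s,t)$. For some $\nu,\beta>0$,
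\begin{equation}\label{j}
j_k(s,t)\geq\nu t^p\quad(s,t\geq0),\qquad
j_k(s,t)\leq\beta t^p\quad(0\leq s,t\leq\delta).
\end{equation}

\noindent
$\bullet$ {\bf Assumptions on $F$.}
The function $F:[0,\infty)\times\R^m\to\R$ is measurable and bounded in $r$ and continuous in $s$, with $F(r,0)=0$ and $F(r,s)\leq F(r,|s_1|,\dots,|s_m|)$. The other conditions are needed only for $r>0$ and $s\in\R^m_+$. First, $F$ is cooperative:
\begin{gather}
F(r,s+he_i)-F(r,s)\ \text{ is nondecreasing in $s_k$, for $k\neq i$ and $h>0$},\label{coop1}\\
F(r,s)-F(r',s)\ \text{ is nondecreasing in every $s_k$, for $r<r'$}.\label{coop2}
\end{gather}
Next, with the first two conditions uniform in $r$,
\begin{equation}\label{limits}
\limsup_{s\to0}\frac{F(r,s)}{|s|^p}<\infty,\qquad
\lim_{|s|\to\infty}\frac{F(r,s)}{|s|^q}=0,\qquad
\lim_{r\to\infty,\ s\to0}\frac{F(r,s)}{|s|^p}=0.
\end{equation}
Lastly, there are $\mu,r_0>0$ and $\tau,\sigma\geq0$ with $\tau+N\sigma/p<p$ such that, for $|s|\leq\delta$,
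\begin{equation}\label{lower}
F(r,s)\geq0\quad(r>0),\qquad
F(r,s)\geq\mu r^{-\tau}s_1^{p+\sigma}\quad(r>r_0).
\end{equation}

\noindent
$\bullet$ {\bf Assumptions on $G_k$.}
Each $G_k:\R\to[0,\infty)$ is continuous, with $G_k(0)=0$ and $G_k(s)\geq\gamma|s|^p$ for some $\gamma>0$. Moreover $G_1(s)=G_1(1)s^p$ for $s\geq0$.

\begin{theorem}\label{main}
Under these assumptions, suppose that $N=1$, or that
\begin{equation}\label{range}
\tau\Big(1+\frac pN\Big)+\frac{N\sigma}{p}<p,
\end{equation}
which is automatic when $\tau=0$. Then a symmetric function minimizes $J$ among the nonnegative elements of $\CC$. It solves~\eqref{problem} if the $G_k$ are even or, more generally, if
\begin{equation}\label{sign}
G_k(|s|)\leq G_k(s)\qquad\text{for all $s\in\R$ and all $k$}.
\end{equation}
\end{theorem}

This contains both parts of~\cite[Theorem 2.2]{JS}. There, the case $N=1$ also requires $F$ to be strictly increasing in one component near $0$. The case $\tau=0$ also requires the upper bound in~\eqref{j} for all $s,t\geq0$.

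\begin{remark}
Evenness of $G_k$ is not listed in~\cite{JS}, but it is used there when $u_k$ is replaced by $|u_k|$ inside $\CC$. Without some such condition the statement about~\eqref{problem} is false. Take $N=1$, $p=m=2$, $j_k=t^2$, $F=|s_1|^3+|s_2|^3$ and $G_1(s)=s^2$. Let $G_2(s)$ be $s^2$ for $s\geq0$ and $s^2/4$ for $s<0$. All the hypotheses listed in~\cite{JS} hold, and $T<0$ by scaling. If $u\geq0$ were a minimizer, then $v=(0,-2|u|)\in\CC$ would satisfy $J(v)\leq4J(u)<T$.
\end{remark}

\subsection{A limit to the theorem}
It is asked in~\cite{JS} whether the statement for $N=1$ holds in higher dimensions. Theorem~\ref{main} gives a positive answer under~\eqref{range}. In general the answer is negative, so the alternative in the theorem cannot be dropped. This fact plays no part in the proof of Theorem~\ref{main}.

\begin{proposition}\label{example}
Let $N\geq5$, $p=2$, $m=1$, $j_1(s,t)=t^2/2$ and $G_1(s)=s^2$. Let $\tau,\sigma\geq0$ satisfy
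$$
\tau+\frac{N\sigma}2<2<\tau\Big(1+\frac2N\Big)+\frac{N\sigma}2 .
$$
Then there is an $F$ satisfying the assumptions above, and strictly increasing in $s\geq0$, for which $T$ is not attained.
\end{proposition}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}
We quote two classical results. The first is the Gagliardo--Nirenberg inequality
$$
\|v\|_q^q\leq C\|v\|_p^{q-p}\|\nabla v\|_p^p,\qquad v\in W^{1,p}(\R^N).
$$
The second is lower semicontinuity~\cite{Io}: if $L(s,\xi)\geq0$ is continuous, and convex in $\xi$, and if $v_n\rightharpoonup v$ in $W^{1,p}(\R^N)$, then $\int L(v,\nabla v)\leq\liminf_n\int L(v_n,\nabla v_n)$. It applies to $L=j_k(s,|\xi|)$.

We work in
$$
\DD=\{u\in W^{1,p}(\R^N,\R^m):\ u\geq0,\ E(u)<\infty,\ G(u)\leq1\},
$$
which contains $0$. On $\DD$ we have $\int|u|^p\leq1/\gamma$. Integrating only over $B(0,|x|)$ gives
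\begin{equation}\label{decay}
|u(x)|^p\leq C|x|^{-N}\qquad\text{for all symmetric }u\in\DD.
\end{equation}

By~\eqref{coop2}, $F(r,\cdot)-F(1,\cdot)$ is monotone, so on a cube $[0,M]^m$ it lies between $0$ and its value at $(M,\dots,M)$. Hence $F$ is bounded on each such cube, uniformly in $r$. With~\eqref{limits} and~\eqref{lower} this gives, for every $\eps>0$,
\begin{equation}\label{growth}
|F(r,s)|\leq C_\eps|s|^p+\eps|s|^q\qquad(r>0,\ s\in\R^m_+).
\end{equation}
On $\DD$, the Gagliardo--Nirenberg inequality and~\eqref{j} give $\int|u|^q\leq CE(u)$. Taking $\eps$ small, we obtain
\begin{equation}\label{coercive}
J(u)\geq\tfrac12E(u)-C\qquad(u\in\DD).
\end{equation}

\medskip\noindent
{\bf Step I. [A symmetric minimizer on $\DD$]}

\begin{lemma}\label{compact}
Let $u^n\in\DD$ satisfy $\sup_nJ(u^n)<\infty$ and
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_n\int_{\{|x|>R,\ |u^n|>\eta\}}|u^n|^p=0\qquad\text{for every }\eta>0.
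\end{equation}
Then, along a subsequence, $u^n\to u\in\DD$ a.e.\ and $J(u)\leq\liminf_nJ(u^n)$.
\end{lemma}

\begin{proof}
By~\eqref{coercive}, $E(u^n)$ is bounded, so $(u^n)$ is bounded in $W^{1,p}$ and in $L^q$. A subsequence converges to some $u\geq0$ weakly in $W^{1,p}$, in $L^p_{\rm loc}$ and a.e. Then $E(u)\leq\liminf_n E(u^n)$, and $G(u)\leq1$ by Fatou's lemma.

The functions $F(|x|,u^n)$ converge a.e.\ to $F(|x|,u)$, and are uniformly integrable on every ball by~\eqref{growth}. Given $\eps>0$, the last limit in~\eqref{limits} provides $\eta>0$ such that $|F(r,s)|\leq\eps|s|^p$ for $|s|\leq\eta$ and large $r$. Using~\eqref{growth} where $|u^n|>\eta$, we get for large $R$
$$
\int_{|x|>R}|F(|x|,u^n)|\leq C\eps+C_\eps\int_{\{|x|>R,\ |u^n|>\eta\}}|u^n|^p .
$$
So the tails are uniformly small, and $\int F(|x|,u^n)\to\int F(|x|,u)$ by Vitali's theorem.
\end{proof}

\begin{lemma}\label{symmetric}
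For every $u\in\DD$ there is a symmetric $v\in\DD$ with $J(v)\leq J(u)$.
\end{lemma}

\begin{proof}
Choose $R_n\uparrow\infty$ with $\int_{|x|>R_n}|u|^p\leq2^{-n}$, and set
$$
\omega(r)=\arctan r+\#\{n:R_n<r\},\qquad W(v)=\int\omega(|x|)|v|^p .
$$
Then $\omega$ increases strictly to $\infty$, and $W(u)<\infty$. A sequence on which $W$ is bounded satisfies~\eqref{tight}. By Lemma~\ref{compact} and Fatou's lemma, $W$ therefore has a minimizer $v$ on $\{v\in\DD:J(v)\leq J(u)\}$. We show that $v$ is symmetric.

Let $H$ be an open half-space containing $0$, and let $\bar x$ be the reflection of $x$ in $\partial H$. Thus $|x|<|\bar x|$ on $H$. Put $\bar v(x)=v(\bar x)$, and let $v^H$ equal $v\vee\bar v$ on $H$ and $v\wedge\bar v$ off $H$. The two pieces have the same trace on $\partial H$, so $v^H\in W^{1,p}$. At almost every pair $x,\bar x$, passing from $v$ to $v^H$ either keeps or exchanges the two values of $(v_k,|\nabla v_k|)$. Hence $E(v^H)=E(v)$ and $G(v^H)=G(v)$.

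For $0<r<r'$ and $a,b\in\R^m_+$ we have
\begin{equation}\label{twopoint}
F(r',b)-F(r',a\wedge b)\leq F(r,b)-F(r,a\wedge b)\leq F(r,a\vee b)-F(r,a).
\end{equation}
The first inequality is~\eqref{coop2}. For the second, add $(b-a)^+$ to $a\wedge b$ and to $a$, one coordinate at a time, and use~\eqref{coop1}: these two starting points differ only in coordinates where $(b-a)^+$ vanishes. Take $(r,r',a,b)=(|x|,|\bar x|,v(x),v(\bar x))$ and integrate over $H$. This gives $J(v^H)\leq J(v)$, so by the choice of $v$,
$$
0\geq W(v)-W(v^H)=\sum_k\int_H\big(\omega(|\bar x|)-\omega(|x|)\big)\big(\bar v_k^{\,p}-v_k^p\big)^+ .
$$
Therefore $\bar v\leq v$ a.e.\ in $H$.

Now let $x,y$ be Lebesgue points of $v$ with $|x|<|y|$, and take $H=\{z:|z-x|<|z-y|\}$. Averaging $\bar v\leq v$ over small balls about $x$ gives $v(y)\leq v(x)$. Let $V_k(r)$ be the supremum of $v_k$ over the Lebesgue points of $v$ in $\{|y|>r\}$. Then $V_k$ is nonincreasing, and $v_k(x)=V_k(|x|)$ at each Lebesgue point $x\neq0$ such that $V_k$ is continuous at $|x|$. This is almost every point.
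\end{proof}

By~\eqref{coercive} and Lemma~\ref{symmetric}, $\inf_\DD J$ is finite and has a symmetric minimizing sequence. This sequence satisfies~\eqref{tight} by~\eqref{decay}. Lemma~\ref{compact} yields a minimizer $u$ of $J$ on $\DD$, which is symmetric as an a.e.\ limit of symmetric functions.

It suffices to find such a minimizer with $G(u)=1$. Indeed, $\DD$ contains the nonnegative elements of $\CC$. Under~\eqref{sign}, every $v\in\CC$ has $(|v_1|,\dots,|v_m|)\in\DD$, and so
$$
J(v)\geq J(|v_1|,\dots,|v_m|)\geq J(u).
$$
From now on we suppose that $G(u)<1$.

\medskip\noindent
{\bf Step II. [The maximum with a bump]}
Fix a nonzero $\psi\geq0$ in $C_0^\infty(B(0,1))$ with $\int G_1(\psi)\leq1-G(u)$. For $R>0$ and $|y|\geq2R$, put
$$
\phi(x)=R^{-N/p}\,\psi\Big(\frac{x-y}{R}\Big),\qquad w=(u_1\vee\phi,u_2,\dots,u_m).
$$
Then $w=u$ outside $B=B(y,R)$, and $|y|/2\leq|x|\leq2|y|$ on $B$. By~\eqref{decay}, for all large $R$, independently of $y$, we have $|w|\leq\delta$, $|\nabla\phi|\leq\delta$ and $|x|>r_0$ on $B$.

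Almost everywhere, $(w_1,\nabla w_1)$ equals $(u_1,\nabla u_1)$ or $(\phi,\nabla\phi)$. Since $G_1$ and $j_1$ are nonnegative, the homogeneity of $G_1$ and~\eqref{j} give
$$
G(w)\leq G(u)+\int G_1(\phi)\leq1,\qquad
E(w)-E(u)\leq\beta\int|\nabla\phi|^p=CR^{-p}.
$$
In particular $w\in\DD$. By~\eqref{lower}, \eqref{growth} and~\eqref{decay},
\begin{align*}
\int_BF(|x|,w)&\geq\mu(2|y|)^{-\tau}\int\phi^{p+\sigma}=c\,|y|^{-\tau}R^{-N\sigma/p},\\
\int_BF(|x|,u)&\leq C\int_B|u|^p\leq C(R/|y|)^N .
\end{align*}
Thus $J(u)\leq J(w)$ implies, with $c,C$ independent of $R$ and $y$,
\begin{equation}\label{key}
c\,|y|^{-\tau}R^{-N\sigma/p}\leq CR^{-p}+\int_BF(|x|,u).
\end{equation}

Take $|y|=2R^{1+p/N}$. The right-hand side is $O(R^{-p})$, so letting $R\to\infty$ contradicts~\eqref{range}. This proves the theorem under~\eqref{range}, and in particular for $\tau=0$.

The same inequality shows, without~\eqref{range}, that $u\neq0$. Otherwise the integral in~\eqref{key} vanishes, and the choice $|y|=2R$ contradicts $\tau+N\sigma/p<p$.

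\medskip\noindent
{\bf Step III. [A plateau, $N=1$]}
Here $u$ is continuous, is not identically zero, and tends to $0$ at infinity. Choose $\rho>0$ such that $a=u(\rho)$ satisfies $0<|a|\leq\delta$. Define $\ell>0$ by $2\ell\sum_kG_k(a_k)=1-G(u)$, and set
$$
w(x)=\begin{cases}
u(x),&|x|\leq\rho,\\
a,&\rho\leq|x|\leq\rho+\ell,\\
u(|x|-\ell),&|x|\geq\rho+\ell.
\end{cases}
$$
Then $w$ is symmetric, $w\geq u$ and $G(w)=1$. Also $E(w)=E(u)$, because $j_k(a_k,0)=0$.

By~\eqref{coop2}, $F(r,s)$ is nonincreasing in $r$, so $F_\infty(s)=\lim_{r\to\infty}F(r,s)$ exists on $\R^m_+$. This Borel function obeys~\eqref{growth}, and $F_\infty(a)\geq0$ by~\eqref{lower}. Again by~\eqref{coop2}, $F(r,\cdot)-F_\infty$ is nondecreasing. Since $w\geq u$,
$$
J(u)-J(w)=\int\big(F(|x|,w)-F(|x|,u)\big)\geq\int\big(F_\infty(w)-F_\infty(u)\big)=2\ell F_\infty(a)\geq0.
$$
So $w$ is a symmetric minimizer on $\DD$ with $G(w)=1$. The theorem is proved. \qed

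\subsection{Proof of Proposition~\ref{example}}
Here $q=2+4/N$. The hypothesis gives $\tau>0$, $\sigma<4/N$ and $\kappa:=\tau q/(q-2-\sigma)>N$. We can therefore choose $\theta\in(N/2,N-2]$ and $b>0$ with $b\theta\leq\tau$ and $(2+b)\theta\leq\kappa$. For $\eps>0$ let $U(r)=\eps\min\{1,r^{-\theta}\}$. As a function of $x$, $U$ is superharmonic and lies in $H^1(\R^N)$. Define $F(r,s)=\int_0^sf(r,t)\,dt$, where $f=0$ for $s\leq0$ and
$$
f(r,s)=U(r)^b\,s\,\big(1-s/U(r)\big)^++\eps\min\{s^{q-1},1\}\qquad(s>0).
$$
For $s>0$, the function $f$ is positive, bounded, nonincreasing in $r$, and at most $U^bs+\eps s^{q-1}$. This gives every requirement on $F$ except the second bound in~\eqref{lower}. For that bound, let $r>1$ and $0\leq s\leq1$. With constants depending on $\eps$,
$$
F(r,s)\geq c\big(U^b\min\{s,U\}^2+s^q\big)
\geq c\min\{r^{-\tau}s^2,\ r^{-\kappa}+s^q\}\geq c\,r^{-\tau}s^{2+\sigma},
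$$
where the last step uses Young's inequality.

Suppose that $u$ attains $T$. Replacing $u$ by $|u|$, we may assume $u\geq0$. Since $f$ is continuous and $|f|\leq C|s|$, the functional $J$ is $C^1$ on $H^1(\R^N)$. Hence
$$
-\Delta u+\lambda u=f(|x|,u)\qquad\text{for some }\lambda\in\R.
$$
For $t>0$, the function $\zeta=\exp(-t\sqrt{1+|x|^2})$ satisfies $-\Delta\zeta\leq Nt\zeta$. Testing with it gives $\lambda\geq-Nt$, so $\lambda\geq0$.

Let $z\geq0$ be the Newtonian potential of $g=\eps\min\{u^{q-1},1\}$. The function $g$ is bounded, and $\|g\|_{2N/(N+4)}\leq\eps$ because $\|u\|_2=1$. For $N\geq5$, the Hardy--Littlewood--Sobolev inequality~\cite[Theorem 4.3]{LL} gives
$$
\|z\|_2\leq C\|g\|_{2N/(N+4)}\leq C\eps,\qquad
\|\nabla z\|_2\leq C\|g\|_{2N/(N+2)}<\infty.
$$
Thus $h=(u-U-z)^+\in H^1(\R^N)$. Where $h>0$ we have $u>U$, and so $f(|x|,u)=g$. Since $U$ is superharmonic,
$$
\int|\nabla h|^2\leq\int\big(f(|x|,u)-\lambda u-g\big)h\leq0.
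$$
Hence $u\leq U+z$, and $1=\|u\|_2\leq C\eps$ with $C$ depending only on $N$ and $\theta$. For small $\eps$ this is impossible. \qed

\end{document}
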